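\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Cr}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\,\mathrm d}

\begin{document}

\title[The Pekar minimizer in convex domains]{Uniqueness and nondegeneracy of the Pekar minimizer in convex domains of large inradius}
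\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Pekar functional of a polaron confined to a bounded domain $\Om\subset\R^3$,
\[
\int_\Om|\nabla u|^2\rd x-\int_\Om\int_\Om|u(x)|^2G_\Om(x,y)|u(y)|^2\rd x\rd y,\qquad u\in H_0^1(\Om),\quad \|u\|_2=1 .
\]
Frank and Seiringer (CPAM, 2021) derived the quantum correction to the strong-coupling energy under the hypothesis that the minimizer is unique and nondegenerate, and they expected uniqueness in convex domains. Feliciangeli and Seiringer verified the hypothesis for balls. We verify it for every bounded convex domain whose inradius exceeds a universal constant. No symmetry, smoothness, strict convexity or bound on the diameter is needed. In such a domain the translations are almost zero modes of the Hessian. We find the sign of the corresponding eigenvalues without estimating them, by comparing the Morse index with that of the same quadratic form without boundary conditions. The minimizer is also the only critical point below a universal energy level.
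\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\Om\subset\R^3$ be a bounded domain, and let $G_\Om$ be the Green function of the Dirichlet Laplacian $-\Delta_\Om$. The Pekar functional is
\begin{equation}\label{pekar}
\E_\Om(u)=\int_\Om|\nabla u|^2\rd x-D_\Om(|u|^2),\qquad
D_\Om(\rho)=\int_\Om\int_\Om\rho(x)G_\Om(x,y)\rho(y)\rd x\rd y .
\end{equation}
It is defined on $\Sp_\Om=\{u\in H_0^1(\Om;\mathbb C):\|u\|_2=1\}$, and we denote its minimum by $e(\Om)$. Its critical points are the functions $u\in\Sp_\Om$ which solve, for some $\mu\in\R$, the Schr\"odinger--Newton system
\begin{equation}\label{system}
\begin{cases}
-\Delta u+\mu u=2\vp u,\quad -\Delta\vp=|u|^2&\text{in }\Om,\\
u=\vp=0&\text{on }\pa\Om .
\end{cases}
\end{equation}

The problem in the whole space is well understood. Lieb \cite{Lieb} proved that the minimizer exists and is unique up to translation and phase. Its nondegeneracy was proved by Lenzmann \cite{Lenzmann} and by Wei and Winter \cite{WW}. Donsker and Varadhan \cite{DV} and Lieb and Thomas \cite{LT} showed that the minimum is the leading term of the energy of the Fr\"ohlich polaron at strong coupling.

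Frank and Seiringer \cite{FS} obtained the next term for a confined polaron, under two hypotheses on the domain.
\begin{itemize}
\item[(A1)] The minimizer $\psi_\Om$ of $\E_\Om$ is unique up to a constant phase.
\item[(A2)] There is $\kappa>0$ such that
\[
\E_\Om(u)\ge e(\Om)+\kappa\min_{\theta\in\R}\|\nabla(u-e^{i\theta}\psi_\Om)\|_2^2\qquad\text{for all }u\in\Sp_\Om .
\]
\end{itemize}
To state their result, let
\[
\mathbb H_\alpha=-\Delta_\Om-a(v_x)-a^\dagger(v_x)+\mathbb N,\qquad v_x(y)=(-\Delta_\Om)^{-1/2}(x,y),
\]
act on the tensor product of $L^2(\Om)$ with the bosonic Fock space over $L^2(\Om)$. Here $[a(f),a^\dagger(g)]=\alpha^{-2}\langle f,g\rangle$, and $\mathbb N=\sum_ja^\dagger(f_j)a(f_j)$ for an orthonormal basis $(f_j)$.

\begin{theoremA}[\cite{FS}]\label{thmA}
Suppose that $\pa\Om$ is of class $C^{3,\gamma}$ for some $\gamma\in(0,1)$ and that {\rm(A1)} and {\rm(A2)} hold. Then, as $\alpha\to\infty$,
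\begin{equation}\label{expansion}
\inf\operatorname{spec}\mathbb H_\alpha=e(\Om)-\frac1{2\alpha^2}\operatorname{Tr}\bigl(1-\sqrt{H^P}\bigr)+o(\alpha^{-2}),
\end{equation}
where $H^P$ is half the Hessian, at its minimizer, of the functional
\[
\phi\mapsto\|\phi\|_2^2+\inf\operatorname{spec}\bigl(-\Delta_\Om-2(-\Delta_\Om)^{-1/2}\phi\bigr),\qquad\phi\in L^2(\Om;\R).
\]
\end{theoremA}

Frank and Seiringer expected (A1) to hold when $\Om$ is convex. Feliciangeli and Seiringer \cite{FeS1} proved (A1) and (A2) for balls, using radial symmetry and spherical harmonics. They later treated large tori \cite{FeS2}, where the minimizer is unique up to translation. We know of no earlier verification of the two hypotheses in a large bounded domain other than a ball.

Uniqueness in convex domains is delicate even for local equations. For the Lane--Emden equation it was proved only recently in the plane, by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}. Both proofs use two-dimensional index arguments. For concentrating solutions, the usual approach is to express the small eigenvalues of the linearized operator through the Hessian of the Robin function; see De Marchis, Grossi, Ianni and Pacella \cite{DGIP}. Convexity of the domain then enters through the results of Caffarelli and Friedman \cite{CF} or of Cardaliaguet and Tahraoui \cite{CT}. The resulting threshold depends on the shape of the domain. In an elongated domain the Robin function is almost constant along the long directions, and the errors in the expansion may exceed its Hessian. Here we avoid the expansion, and we obtain (A1) and (A2) under a condition on the inradius alone.

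\subsection{Setting and Main Results}
We write $\E_{\R^3}$ for the functional \eqref{pekar} with the kernel $\Gamma(x-y)=(4\pi|x-y|)^{-1}$, and $e_\infty$ for its minimum. Always $e(\Om)\ge e_\infty$, and $e(\Om)\to e_\infty$ as the inradius of $\Om$ tends to infinity. For $\delta>0$ we define the set of \emph{low-energy critical points}
\[
\Cr_\Om(\delta)=\{u\in\Sp_\Om:\ u\text{ solves \eqref{system} and }\E_\Om(u)<e_\infty+\delta\}.
\]
At a positive critical point $\psi$, with field $\vp$ and multiplier $\mu$, half the second variation in real directions is
\begin{equation}\label{hessian}
q_\psi(f)=\int_\Om\bigl(|\nabla f|^2+(\mu-2\vp)f^2\bigr)\rd x-4D_\Om(\psi f).
\end{equation}
It is considered on the tangent space $T_\psi=\{f\in H_0^1(\Om;\R):\int\psi f=0\}$.

In a convex domain, all low-energy critical points are nondegenerate local minimizers.

\begin{theorem}[Nondegeneracy]\label{thm-nondeg}
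There is a universal constant $\delta_1>0$ with the following property. If $\Om\subset\R^3$ is a bounded convex domain and $u\in\Cr_\Om(\delta_1)$, then $u=e^{i\theta}\psi$ with $\theta\in\R$ and $\psi>0$. Moreover, there is $c>0$ such that $q_\psi(f)\ge c\|\nabla f\|_2^2$ for all $f\in T_\psi$.
\end{theorem}

Below a possibly smaller level there is just one critical point, up to phase.

\begin{theorem}[Uniqueness]\label{thm-unique}
There are universal constants $\delta_0,R_0>0$ with the following property. If a bounded convex domain $\Om\subset\R^3$ contains a ball of radius $R_0$, then $\E_\Om$ has a positive minimizer $\psi_\Om$ and
\[
\Cr_\Om(\delta_0)=\{e^{i\theta}\psi_\Om:\theta\in\R\}.
\]
Both {\rm(A1)} and {\rm(A2)} hold in $\Om$.
\end{theorem}

The domain may be a polyhedron, and its diameter may be arbitrarily large compared with its inradius. By scaling, the theorem also applies to $\|\nabla u\|_2^2-\lambda D_\Om(|u|^2)$ in any bounded convex domain, as soon as $\lambda$ times the inradius exceeds $R_0$. Convexity cannot be omitted, and the constant in (A2) cannot be universal; see Remarks~\ref{rem-shell} and~\ref{rem-kappa}. We do not settle the question of Frank and Seiringer for convex domains of smaller inradius. Our constant $R_0$ comes from a compactness argument and is not explicit.

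The proof has three steps. First we regard $\vp$ as an independent variable. The second variation becomes a local quadratic form $\B$ in a pair of functions, and this form makes sense without boundary conditions. The pairs $(\pa_e\psi,\pa_e\vp)$, $e\in\R^3$, solve the linearized system, so they are $\B$-orthogonal to all pairs vanishing on $\pa\Om$. Convexity makes $\B$ nonpositive on them. Together with the constant field they give four nonpositive directions, in addition to those of the Dirichlet problem. This step adapts the argument by which Payne \cite{Payne} and Levine and Weinberger \cite{LW} compared the Dirichlet and Neumann eigenvalues of a convex domain.

Next we show that, at low energy, $\B$ has at most four nonpositive directions without boundary conditions. Only the spectral gap of the limit problem is used here, so the bound is uniform in the domain. No nonpositive direction is left for the Dirichlet problem, and Theorem~\ref{thm-nondeg} follows.

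Finally we count the critical points. Ianni, Luo and Yan \cite{ILY} and Chen, Li and Zhao \cite{CLZ} deduce uniqueness for the Lane--Emden equation from a common Morse index of all the concentrating solutions in question, by computing a Leray--Schauder degree. In our case the common index is zero, and it is enough to join any two solutions by a path of low energy. Convexity provides such a path.

Theorem~\ref{thm-unique} has two consequences.

\begin{corollary}[The quantum correction]\label{cor-qc}
The expansion \eqref{expansion} holds in every bounded convex domain of class $C^{3,\gamma}$ which contains a ball of radius $R_0$.
\end{corollary}

\begin{corollary}[Symmetry]\label{cor-sym}
If a bounded convex domain $\Om$ contains a ball of radius $R_0$, then $\psi_\Om$ is invariant under every isometry of $\R^3$ which preserves $\Om$.
\end{corollary}

\noindent{\bf Outline.}
Section~\ref{sec-basic} recalls the limit problem and describes states of low energy. Sections~\ref{sec-trans} and~\ref{sec-index} bound the Morse index without boundary conditions from below and from above, and end with the proof of Theorem~\ref{thm-nondeg}. Section~\ref{sec-flow} counts the critical points. Section~\ref{sec-final} proves Theorem~\ref{thm-unique} and the corollaries.

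\medskip
\noindent{\bf Notation.}
We write $B_R(a)$ for the open ball with centre $a$ and radius $R$, and $B_R=B_R(0)$. Functions in $H_0^1(\Om)$ are extended by zero. The space $\dot H^1\subset L^6(\R^3)$ is the completion of $C_c^\infty(\R^3)$ in the Dirichlet norm. For $e\in\R^3$ we set $u_e=\pa_eu=e\cdot\nabla u$. Unless we say otherwise, the constants $C$ do not depend on the domain. The volume element is often omitted.

\section{Basic results}\label{sec-basic}

For real $\rho\in L^{6/5}(\Om)$ we have
\begin{equation}\label{dual}
D_\Om(\rho)=\max_{g\in H_0^1(\Om;\R)}\int_\Om\bigl(2\rho g-|\nabla g|^2\bigr),
\end{equation}
and the maximum is attained at $g=(-\Delta_\Om)^{-1}\rho$. The same formula holds in $\R^3$ with $\dot H^1$ in place of $H_0^1(\Om)$. Hence $D_\Om$ increases with $\Om$, and $0\le D_\Om(\rho)\le C\|\rho\|_{6/5}^2$. Since $\|u\|_{12/5}^4\le C\|u\|_2^3\|\nabla u\|_2$, we obtain
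\begin{equation}\label{mono}
\E_\Om(u)\ge\E_{\Om'}(u)\ge\E_{\R^3}(u)\ge\tfrac12\|\nabla u\|_2^2-C\qquad\text{for }u\in\Sp_\Om,\ \Om\subset\Om'.
\end{equation}
We also obtain
\begin{equation}\label{lip}
|\E_\Om(u)-\E_\Om(v)|\le C_M\|u-v\|_{H^1}\qquad\text{if }\|u\|_{H^1},\|v\|_{H^1}\le M,
\end{equation}
where $C_M$ depends only on $M$. If $\Om$ is bounded, then $H_0^1(\Om)$ embeds compactly in $L^2\cap L^{12/5}$. So every minimizing sequence has a subsequence which converges in $H_0^1(\Om)$ to a minimizer. If $u$ is a minimizer, then so is $|u|$.

\subsection{The limit problem}
We use the following known facts.
\begin{itemize}
\item[(P1)] The minimizers of $\E_{\R^3}$ are the functions $e^{i\theta}Q(\cdot-a)$, where $Q$ is positive, radial and smooth \cite{Lieb}. With $\Phi=\Gamma*Q^2$, it satisfies
\[
-\Delta Q+\mu_\infty Q=2\Phi Q,\qquad\mu_\infty=2D_{\R^3}(Q^2)-\|\nabla Q\|_2^2>0 .
\]
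The function $Q$ and its derivatives decay exponentially, and $\Phi$ is bounded and tends to zero at infinity.
\item[(P2)] Every minimizing sequence of $\E_{\R^3}$ has a subsequence which, after translations, converges in $H^1(\R^3)$ to a minimizer \cite{Lions,CL}.
\item[(P3)] The kernel in $L^2(\R^3)$ of the operator
\[
L_+f=-\Delta f+(\mu_\infty-2\Phi)f-4Q\,\Gamma*(Qf)
\]
is spanned by $\pa_1Q,\pa_2Q,\pa_3Q$ \cite{Lenzmann,WW}.
\end{itemize}
Let $q_\infty(f)=\langle f,L_+f\rangle$ be the quadratic form of $L_+$ on $H^1(\R^3;\R)$.

\begin{lemma}\label{lem-limit}
If $f\in H^1(\R^3;\R)\setminus\{0\}$ is orthogonal in $L^2$ to $Q,\pa_1Q,\pa_2Q,\pa_3Q$, then $q_\infty(f)>0$.
\end{lemma}
\begin{proof}
Since $Q$ is a minimizer, $q_\infty\ge0$ on the orthogonal complement of $Q$. If $q_\infty(f)=0$, it follows that $L_+f=cQ$ for some $c\in\R$. The function $t^2Q(tx)$ solves the limit equation with multiplier $t^2\mu_\infty$. Differentiating at $t=1$, we find that $Z=2Q+x\cdot\nabla Q$ satisfies $L_+Z=-2\mu_\infty Q$. Also $\langle Q,Z\rangle=2-\frac32=\frac12$. Thus
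\[
\tfrac12c=\langle L_+f,Z\rangle=-2\mu_\infty\langle f,Q\rangle=0 .
\]
By (P3), $f$ is a combination of the $\pa_jQ$, to which it is orthogonal. So $f=0$, a contradiction.
\end{proof}

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Set $Q_R=\eta(\cdot/R)Q/\|\eta(\cdot/R)Q\|_2$ and
\[
\omega(R)=\E_{B_R}(Q_R)-e_\infty+\|Q_R-Q\|_{H^1}.
\]

\begin{lemma}\label{lem-cutoff}
We have $\omega(R)\to0$ as $R\to\infty$. If $B_R(a)\subset\Om$, then
\begin{equation}\label{upper}
e(\Om)\le\E_\Om\bigl(Q_R(\cdot-a)\bigr)\le e_\infty+\omega(R).
\end{equation}
\end{lemma}
\begin{proof}
Clearly $Q_R\to Q$ in $H^1$. Any $g\in C_c^\infty(\R^3)$ is admissible in \eqref{dual} for $B_R$ once $R$ is large. Letting $R\to\infty$ and then maximizing over $g$, we get $\liminf D_{B_R}(Q_R^2)\ge D_{\R^3}(Q^2)$. Hence $\limsup\E_{B_R}(Q_R)\le e_\infty$. The opposite inequality and \eqref{upper} follow from \eqref{mono}.
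\end{proof}

\subsection{Asymptotic estimates for low-energy states}

\begin{lemma}\label{lem-asym}
Let $\Om_n$ be bounded convex domains, and let $u_n\in\Sp_{\Om_n}$ satisfy $\E_{\Om_n}(u_n)\to e_\infty$. After passing to a subsequence and translating $\Om_n$ and $u_n$, the following statements hold.
\begin{itemize}
\item[(1)] $u_n\to e^{i\theta}Q$ in $H^1(\R^3)$ for some $\theta\in\R$. For each $R$, we have $B_R\subset\Om_n$ when $n$ is large.
\item[(2)] Suppose that $u_n$ solves \eqref{system} with field $\vp_n$ and multiplier $\mu_n$. Then
\[
\mu_n\to\mu_\infty,\qquad\vp_n\to\Phi\ \text{ in }L^6(\R^3),\qquad0\le\vp_n\le\Phi+o(1)\ \text{ uniformly in }\R^3 .
\]
For large $n$, $u_n$ is a constant phase times a function $\psi_n$ which is positive in $\Om_n$. Moreover, $\psi_n\to Q$ in $H^1(\R^3)$, and $\psi_n(x)\le Ce^{-b|x|}$ with $b^2=\mu_\infty/2$, $b>0$.
\end{itemize}
\end{lemma}
\begin{proof}
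(1) By \eqref{mono}, $(u_n)$ is a minimizing sequence for $\E_{\R^3}$. So (P1) and (P2) give the convergence. Suppose that $B_R\not\subset\Om_n$ for infinitely many $n$. By convexity, $u_n$ then vanishes on a half-space whose boundary meets $B_R$. The integral of $Q^2$ over all such half-spaces has a positive lower bound. This contradicts the convergence in $L^2$.

(2) Let $\tilde\vp_n=\Gamma*|u_n|^2$. Since $|u_n|^2\to Q^2$ in $L^{6/5}$, we have $\tilde\vp_n\to\Phi$ in $\dot H^1$. The convergence is also uniform, because Hardy's inequality gives
\[
\|\tilde\vp_n-\Phi\|_\infty\le C\bigl\||u_n|-Q\bigr\|_2\bigl(\|\nabla u_n\|_2+\|\nabla Q\|_2\bigr).
\]
By the maximum principle, $0\le\vp_n\le\tilde\vp_n$. Furthermore, $\vp_n$ is the orthogonal projection of $\tilde\vp_n$ onto $H_0^1(\Om_n)$ in $\dot H^1$. Therefore
\[
\|\nabla(\tilde\vp_n-\vp_n)\|_2^2=D_{\R^3}(|u_n|^2)-D_{\Om_n}(|u_n|^2)=\E_{\Om_n}(u_n)-\E_{\R^3}(u_n)\to0 .
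\]
It follows that $\vp_n\to\Phi$ in $L^6$, and that $\mu_n=2D_{\Om_n}(|u_n|^2)-\|\nabla u_n\|_2^2\to\mu_\infty$.

The operator $A_\infty=-\Delta+\mu_\infty-2\Phi$ has the positive ground state $Q$, with eigenvalue $0$, and its essential spectrum is $[\mu_\infty,\infty)$. Thus $A_\infty\ge\sigma>0$ on the orthogonal complement of $Q$. As forms on $H_0^1(\Om_n)$,
\[
A_n:=-\Delta_{\Om_n}+\mu_n-2\vp_n\ge A_\infty-o(1).
\]
So for large $n$ the operator $A_n$ has at most one eigenvalue below $\sigma/2$, counted with multiplicity. Since $A_nu_n=0$, the function $u_n$ is its ground state. Hence $u_n=e^{i\theta_n}\psi_n$ with $\psi_n>0$. Along a subsequence $e^{i\theta_n}$ converges, and then $\psi_n\to Q$ in $H^1$.

Let $Y_n(x)=e^{-\sqrt{\mu_n}|x|}\Gamma(x)$. By the maximum principle $\psi_n\le Y_n*(2\vp_n\psi_n)$, so
\[
\|\psi_n\|_\infty\le2\|Y_n\|_2\|\vp_n\|_\infty\le C .
\]
Choose $R_1$ such that $\mu_n-2\vp_n\ge b^2$ outside $B_{R_1}$ for large $n$. Then $(-\Delta+b^2)\psi_n\le0$ in $\Om_n\setminus\overline{B_{R_1}}$, whereas $(-\Delta+b^2)e^{-b|x|}\ge0$. Comparison in this set gives the exponential bound.
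\end{proof}

\section{Translation modes in a convex domain}\label{sec-trans}

In this section $\Om$ is a bounded convex domain of any size, and $\psi$ is a positive critical point with field $\vp$ and multiplier $\mu$. By Hardy's inequality $\vp$ is bounded, so $\Delta\psi,\Delta\vp\in L^2(\Om)$. Lemma~\ref{lem-convex} below gives $\psi,\vp\in H^2(\Om)$, and hence $\psi$ is bounded too. Define
\[
\X=\Bigl\{(f,g)\in H^1(\Om;\R)^2:\int_\Om\psi f=0\Bigr\},\qquad\X_0=\X\cap H_0^1(\Om)^2,
\]
and
\begin{equation}\label{form}
\B(f,g)=\int_\Om\bigl(|\nabla f|^2+(\mu-2\vp)f^2+|\nabla g|^2-4\psi fg\bigr).
\end{equation}
Let $m(\psi)$ be the supremum of the dimensions of the subspaces of $\X$ on which $\B\le0$. Define $m_0(\psi)$ in the same way with $\X_0$ in place of $\X$. By \eqref{dual},
\begin{equation}\label{reduce}
q_\psi(f)=\min_{g\in H_0^1(\Om;\R)}\B(f,g)\qquad\text{for }f\in T_\psi .
\end{equation}

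\begin{proposition}\label{prop-compare}
For every positive critical point $\psi$ in a bounded convex domain,
\[
m(\psi)\ge m_0(\psi)+4 .
\]
\end{proposition}

The sign we need comes from the following inequality. For smooth domains it is the boundary computation underlying \cite{Payne,LW}. The approximation argument is the usual one for $H^2$ regularity in convex domains \cite[Section~3.2]{Grisvard}. We include both for completeness.

\begin{lemma}\label{lem-convex}
If $u\in H_0^1(\Om;\R)$ and $\Delta u\in L^2(\Om)$, then $u\in H^2(\Om)$, and
\begin{equation}\label{LWineq}
\int_\Om|\nabla u_e|^2\le\int_\Om\Delta u\,u_{ee}\qquad\text{for every }e\in\R^3 .
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\pa\Om$ is smooth and $u\in C^\infty(\overline\Om)$. Let $\nu$ be the outer normal, let $S=\nabla_\tau\nu\ge0$ be the shape operator, and let $H=\operatorname{tr}S$. Write $e=\nu_e\nu+e_\tau$ with $\nu_e=e\cdot\nu$, and set $a=\pa_\nu u$. On $\pa\Om$ we have $\nabla u=a\nu$. Differentiating this relation tangentially gives
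\[
\pa_\nu u_e=\nu_e\nabla^2u(\nu,\nu)+e_\tau\cdot\nabla_\tau a,\qquad\Delta u=\nabla^2u(\nu,\nu)+Ha .
\]
Since $|\nabla u_e|^2-\Delta u\,u_{ee}=\operatorname{div}(u_e\nabla u_e-u_e\Delta u\,e)$, it follows that
\[
\int_\Om\bigl(|\nabla u_e|^2-\Delta u\,u_{ee}\bigr)=\int_{\pa\Om}\Bigl(\tfrac12\nu_e\,e_\tau\cdot\nabla_\tau(a^2)-Ha^2\nu_e^2\Bigr).
\]
Now $\operatorname{div}_\tau(\nu_ee_\tau)=Se_\tau\cdot e_\tau-H\nu_e^2$. After an integration by parts on $\pa\Om$, the right-hand side equals
\[
-\frac12\int_{\pa\Om}a^2\bigl(Se_\tau\cdot e_\tau+H\nu_e^2\bigr)\le0 .
\]

In general, exhaust $\Om$ by an increasing sequence of smooth convex domains $\Om_k$. Choose $h_k\in C_c^\infty(\Om)$ with $h_k\to\Delta u$ in $L^2$. Let $u_k\in H_0^1(\Om_k)$ solve $\Delta u_k=h_k$. Then $u_k\in C^\infty(\overline{\Om_k})$, and $u_k\to u$ in $H_0^1(\Om)$. Summing \eqref{LWineq} for $u_k$ over an orthonormal basis gives $\|\nabla^2u_k\|_{L^2(\Om_k)}\le\|h_k\|_2$. Hence $u\in H^2(\Om)$, and $1_{\Om_k}\nabla^2u_k\rightharpoonup\nabla^2u$ in $L^2(\Om)$. In \eqref{LWineq} for $u_k$, the left-hand side is weakly lower semicontinuous, and the right-hand side converges because $h_k$ converges strongly.
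\end{proof}

For $e\in\R^3$ and $c\in\R$, set $w_{e,c}=(\psi_e,\vp_e+c)$. This pair belongs to $\X$, because $\int\psi\psi_e=0$.

\begin{lemma}\label{lem-modes}
The pair $w_{e,c}$ is $\B$-orthogonal to $\X_0$, and $\B(w_{e,c})\le0$.
\end{lemma}
\begin{proof}
The pair $(0,1)$ is $\B$-orthogonal to every $(f,g)\in\X$, since $\int\psi f=0$. So we may take $c=0$. Differentiating \eqref{system} gives
\[
-\Delta\psi_e+(\mu-2\vp)\psi_e=2\psi\vp_e,\qquad-\Delta\vp_e=2\psi\psi_e\qquad\text{in }\Om .
\]
Testing these equations with the components of $(f,g)\in\X_0$ and adding proves the orthogonality.

The functions $\Delta\psi=(\mu-2\vp)\psi$ and $\Delta\vp=-\psi^2$ belong to $H_0^1(\Om)$. We may therefore integrate by parts on the right-hand side of \eqref{LWineq} without a boundary term. This gives
\[
\int_\Om|\nabla\psi_e|^2\le\int_\Om\bigl(2\psi\psi_e\vp_e-(\mu-2\vp)\psi_e^2\bigr),\qquad
\int_\Om|\nabla\vp_e|^2\le\int_\Om2\psi\psi_e\vp_e .
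\]
The sum of these inequalities is $\B(w_{e,0})\le0$.
\end{proof}

\begin{lemma}\label{lem-indep}
If $w_{e,c}\in\X_0$, then $e=0$ and $c=0$.
\end{lemma}
\begin{proof}
Suppose that $e\ne0$. Choose a ball $B_r(z)\subset\Om$ and $s>0$ such that $x_0=z+se\in\pa\Om$. By convexity, $(x-z)\cdot\nu(x)\ge r$ at almost every $x\in\pa\Om$. Hence
\[
s\,e\cdot\nu(x)\ge r-|x-x_0|>0\qquad\text{for a.e. }x\in\pa\Om\cap B_r(x_0).
\]
Since $\psi\in H^2(\Om)\cap H_0^1(\Om)$ and $\pa\Om$ is Lipschitz, the trace of $\psi_e$ is $(e\cdot\nu)\pa_\nu\psi$. This trace vanishes by assumption. Thus $\pa_\nu\psi=0$ almost everywhere on $\pa\Om\cap B_r(x_0)$.

By Green's formula, the extension of $\psi$ by zero is then a weak solution of $-\Delta\psi+(\mu-2\vp)\psi=0$ in the whole ball $B_r(x_0)$. It is nonnegative and vanishes on the nonempty open set $B_r(x_0)\setminus\overline\Om$. Harnack's inequality \cite[Theorem~8.20]{GT} forces it to vanish in $B_r(x_0)$. This is impossible, because $\psi>0$ in $\Om$. Therefore $e=0$. The constant $c$ then lies in $H_0^1(\Om)$, so $c=0$.
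\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
Let $W\subset\X_0$ be a finite-dimensional subspace on which $\B\le0$. By Lemma~\ref{lem-indep}, the subspace
\[
\{w+w_{e,c}:\ w\in W,\ e\in\R^3,\ c\in\R\}\subset\X
\]
has dimension $\dim W+4$. By Lemma~\ref{lem-modes}, $\B(w+w_{e,c})=\B(w)+\B(w_{e,c})\le0$ on it.
\end{proof}

\section{Morse index without boundary conditions}\label{sec-index}

We now show that the four directions found above are the only ones at low energy.

\begin{proposition}\label{prop-index}
There is $\delta_1>0$ such that, for every bounded convex domain $\Om$, each element of $\Cr_\Om(\delta_1)$ is a constant phase times a positive function $\psi$ with $m(\psi)\le4$.
\end{proposition}

The field $g$ in \eqref{form} has no boundary condition, and only its gradient appears in the positive part of $\B$. In long domains there is no uniform Sobolev inequality for such functions. A weighted inequality is enough.

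\begin{lemma}\label{lem-weight}
Let $\Om\supset B_1$ be a bounded convex domain, and let $g\in H^1(\Om;\R)$ satisfy $\int_{B_1}g=0$. Then, for all $R\ge1$,
\[
\int_{B_1}g^2\le C\int_\Om|\nabla g|^2,\qquad\int_{\Om\setminus B_R}\frac{g^2}{|x|^4}\le\frac CR\int_\Om|\nabla g|^2 .
\]
\end{lemma}
\begin{proof}
The first estimate is Poincar\'e's inequality in $B_1$. With the trace inequality it gives $\int_{\pa B_1}g^2\le C\int_\Om|\nabla g|^2$. By density we may assume that $g\in C^1(\overline\Om)$. For $\xi\in\pa B_1$, the set of $r\ge0$ with $r\xi\in\Om$ is an interval $[0,\ell(\xi))$. Since $\int_1^\infty s^{-2}\rd s=1$, the Cauchy--Schwarz inequality gives
\[
g(r\xi)^2\le2g(\xi)^2+2\int_1^{\ell(\xi)}|\nabla g(s\xi)|^2s^2\rd s\qquad\text{for }1\le r<\ell(\xi).
\]
Multiply by $r^{-2}$, and integrate over $R<r<\ell(\xi)$ and $\xi\in\pa B_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-index}]
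If the proposition is false, there are bounded convex domains $\Om_n$ and critical points $u_n\in\Cr_{\Om_n}(1/n)$ for which its conclusion fails. We apply Lemma~\ref{lem-asym} and use its notation. For large $n$, $u_n$ is a phase times $\psi_n>0$. So we must have $m(\psi_n)\ge5$.

A space of dimension five contains a nonzero element satisfying any four homogeneous linear conditions. Hence there are nonzero pairs $(f_n,g_n)\in H^1(\Om_n;\R)^2$ on which the form \eqref{form} of $\psi_n$ is nonpositive, and such that
\begin{equation}\label{orth}
\int_{\Om_n}\psi_nf_n=0,\qquad\int_{\Om_n}f_n\,\pa_jQ=0\quad(j=1,2,3),\qquad\int_{B_1}g_n=0 .
\end{equation}
Since $\mu_n>0$ and $g_n$ is not a nonzero constant, we may normalize them so that
\begin{equation}\label{norm}
1=\int_{\Om_n}\bigl(|\nabla f_n|^2+\mu_nf_n^2+|\nabla g_n|^2\bigr)\le P_n:=\int_{\Om_n}\bigl(2\vp_nf_n^2+4\psi_nf_ng_n\bigr).
\end{equation}

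\smallskip
\noindent\textit{Step 1. The weak limit.}
Each ball $B_R$ is eventually contained in $\Om_n$. By \eqref{norm} and Lemma~\ref{lem-weight}, $f_n$ and $g_n$ are bounded in $H^1(B_R)$. Along a subsequence they converge to functions $f$ and $g$, weakly in $H^1(B_R)$ and strongly in $L^4(B_R)$, for every $R$. By lower semicontinuity,
\begin{equation}\label{lsc}
\int_{\R^3}\bigl(|\nabla f|^2+\mu_\infty f^2+|\nabla g|^2\bigr)\le1 .
\end{equation}
Thus $f\in H^1(\R^3)$. Since $\nabla g\in L^2(\R^3)$, we can write $g=g_0+c$ with $g_0\in\dot H^1$ and $c\in\R$. Moreover, $1_{\Om_n}f_n\rightharpoonup f$ in $L^2(\R^3)$. So \eqref{orth} shows that $f$ is orthogonal to $Q$ and to each $\pa_jQ$.

\smallskip
\noindent\textit{Step 2. Convergence of $P_n$.}
On a fixed ball $B_R$ the integrand of $P_n$ converges in $L^1$, because $\vp_n\to\Phi$ in $L^6$ and $\psi_n\to Q$ in $L^2$. Outside $B_R$, Lemma~\ref{lem-asym} gives
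\[
\int_{\Om_n\setminus B_R}\vp_nf_n^2\le C\sup_{|x|\ge R}\Phi+o(1).
\]
It also gives $\psi_n\le C|x|^{-2}$. By Lemma~\ref{lem-weight},
\[
\int_{\Om_n\setminus B_R}\psi_n|f_ng_n|\le C\|f_n\|_{L^2(\Om_n)}\Bigl(\int_{\Om_n\setminus B_R}\frac{g_n^2}{|x|^4}\Bigr)^{1/2}\le CR^{-1/2}.
\]
Let $n\to\infty$ and then $R\to\infty$. Using $\int Qf=0$ to remove the constant $c$, we obtain
\begin{equation}\label{Plimit}
1\le\lim_{n\to\infty}P_n=\int_{\R^3}\bigl(2\Phi f^2+4Qfg_0\bigr).
\end{equation}

\smallskip
\noindent\textit{Step 3. The contradiction.}
By \eqref{Plimit}, $f\ne0$. From \eqref{dual} in $\R^3$, \eqref{lsc} and \eqref{Plimit},
\[
q_\infty(f)\le\int_{\R^3}\bigl(|\nabla f|^2+(\mu_\infty-2\Phi)f^2+|\nabla g_0|^2-4Qfg_0\bigr)\le0 .
\]
This contradicts Lemma~\ref{lem-limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nondeg}]
Take $\delta_1$ from Proposition~\ref{prop-index}. Together with Proposition~\ref{prop-compare}, it gives $m_0(\psi)=0$. In other words, $\B>0$ on $\X_0\setminus\{0\}$. The minimum in \eqref{reduce} is attained, so $q_\psi>0$ on $T_\psi\setminus\{0\}$. Since $\Om$ is bounded, $q_\psi(f)-\|\nabla f\|_2^2$ is weakly continuous on $H_0^1(\Om)$. A positive definite form of this type is coercive.
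\end{proof}

\section{Gradient flow in the low-energy set}\label{sec-flow}

Let $\M$ be the set of real-valued functions in $\Sp_\Om$. It is a closed smooth hypersurface of $H_0^1(\Om;\R)$, and we give it the metric induced by the Dirichlet inner product. Set
\[
\M_1=\{u\in\M:\ \E_\Om(u)<e_\infty+\delta_1\}.
\]

\begin{proposition}\label{prop-count}
There is $\delta_0\in(0,\delta_1)$ such that, for every bounded convex domain $\Om$, the set $\Cr_\Om(\delta_0)$ contains at most one positive function.
\end{proposition}

\begin{lemma}\label{lem-flow}
Let $\Om$ be a bounded convex domain. Two critical points which are joined by a continuous path in $\M_1$ coincide.
\end{lemma}
\begin{proof}
The functional $\E_\Om$ is smooth and bounded below on $\M$. It satisfies the Palais--Smale condition. Indeed, a Palais--Smale sequence $(u_k)$ is bounded by \eqref{mono}. It satisfies
\[
-\Delta u_k+\mu_ku_k-2u_k(-\Delta_\Om)^{-1}u_k^2\to0\qquad\text{in }H^{-1}(\Om),
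\]
and testing with $u_k$ shows that $\mu_k$ is bounded. The terms of order zero are therefore compact in $H^{-1}(\Om)$.

The negative gradient flow on $\M$ exists for all positive times and preserves $\M_1$. Along each trajectory the square of the gradient is integrable in time. So, by the Palais--Smale condition, a trajectory starting in $\M_1$ has a limit point $z\in\M_1$ which is critical. By Theorem~\ref{thm-nondeg}, $z=\pm\psi$ with $\psi>0$, and the Hessian $2q_\psi$ of $\E_\Om|_\M$ at $z$ is coercive. Thus $z$ is asymptotically stable, and the trajectory converges to $z$.

The basins of attraction of the critical points in $\M_1$ are therefore open, pairwise disjoint, and cover $\M_1$. A path in $\M_1$ lies in a single basin, and each basin contains only one critical point.
\end{proof}

\begin{lemma}\label{lem-path}
There is $\delta_0\in(0,\delta_1)$ with the following property. In every bounded convex domain, any two nonnegative functions $u_0,u_1\in\M$ with $\E_\Om(u_j)<e_\infty+\delta_0$ are joined by a continuous path in $\M_1$.
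\end{lemma}
\begin{proof}
Let $\varepsilon\in(0,1/4)$, and choose $R$ with $\omega(R)<\varepsilon$. Arguing by contradiction with Lemma~\ref{lem-asym}(1), we find $\delta_0\in(0,\delta_1)$, depending only on $\varepsilon$ and $R$, such that functions $u_j$ as in the statement satisfy
\[
B_R(a_j)\subset\Om,\qquad\|u_j-Q(\cdot-a_j)\|_{H^1}<\varepsilon
\]
for suitable points $a_j$. No phase appears, because $u_j\ge0$. In particular, $u_j$ is within distance $2\varepsilon$ of $Q_R(\cdot-a_j)$ in $H^1$.

Join these two functions by a segment, and normalize it in $L^2$. The resulting path in $\M$ stays within distance $C\varepsilon$ of $Q_R(\cdot-a_j)$. By \eqref{lip} and \eqref{upper}, the energy along it is at most $e_\infty+C_1\varepsilon$, with a universal constant $C_1\ge1$.

Next let $a_t=(1-t)a_0+ta_1$ for $t\in[0,1]$. By convexity, $B_R(a_t)\subset\Om$. So $t\mapsto Q_R(\cdot-a_t)$ is a path in $\M$, and by \eqref{upper} its energy is at most $e_\infty+\varepsilon$. If we fix $\varepsilon<\delta_1/C_1$, the three paths together join $u_0$ to $u_1$ in $\M_1$.
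\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-count}]
Take $\delta_0$ from Lemma~\ref{lem-path}. Two positive elements of $\Cr_\Om(\delta_0)$ are joined by a path in $\M_1$. By Lemma~\ref{lem-flow} they are equal.
\end{proof}

\section{Uniqueness, coercivity and the quantum correction}\label{sec-final}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Take $\delta_0$ from Proposition~\ref{prop-count}, and choose $R_0$ with $\omega(R_0)<\delta_0$. By \eqref{upper}, $e(\Om)<e_\infty+\delta_0$, so all minimizers belong to $\Cr_\Om(\delta_0)$. By Theorem~\ref{thm-nondeg}, each element of this set is a phase times a positive element. By Proposition~\ref{prop-count}, there is only one positive element $\psi=\psi_\Om$. This proves the description of $\Cr_\Om(\delta_0)$ and (A1).

We turn to (A2). In the rest of the proof the constants may depend on $\Om$, and $\|h\|=\|\nabla h\|_2$. Let $A=-\Delta_\Om+\mu-2\vp$. Its ground state is $\psi$, so its quadratic form is coercive on $T_\psi$. Let $u\in\Sp_\Om$. After multiplying $u$ by a phase we may assume that $\int\psi u\ge0$. Write $h=u-\psi=f+ik$ with $f$ and $k$ real. Then
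\[
\int\psi k=0,\qquad\int\psi f=-\tfrac12\|h\|_2^2,\qquad|u|^2-\psi^2=2\psi f+|h|^2 .
\]
Expand $D_\Om$ around $\psi^2$, and use $A\psi=0$ and $\|u\|_2=\|\psi\|_2$. For $\|h\|\le1$ this gives
\[
\begin{aligned}
\E_\Om(u)-e(\Om)&=\langle h,Ah\rangle-D_\Om\bigl(2\psi f+|h|^2\bigr)\\
&=q_\psi(f)+\langle k,Ak\rangle+O(\|h\|^3).
\end{aligned}
\]
The function $f$ differs from an element of $T_\psi$ by a term of size $O(\|h\|^2)$. Theorem~\ref{thm-nondeg} therefore provides $c,r>0$ such that
\begin{equation}\label{local}
\E_\Om(u)-e(\Om)\ge c\|u-\psi\|^2\qquad\text{if }\int\psi u\ge0\text{ and }\|u-\psi\|\le r .
\end{equation}

If (A2) failed, there would be $u_n\in\Sp_\Om$ with $\int\psi u_n\ge0$ and
\[
\E_\Om(u_n)-e(\Om)<\tfrac1n\|u_n-\psi\|^2 .
\]
By \eqref{mono} this sequence is bounded, and hence it is minimizing. A subsequence converges in $H_0^1(\Om)$ to a minimizer. By (A1) and the condition $\int\psi u_n\ge0$, the limit is $\psi$. This contradicts \eqref{local}.
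\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-qc}]
Theorem~\ref{thm-unique} supplies the two hypotheses of Theorem~\ref{thmA}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sym}]
If an isometry $T$ preserves $\Om$, then $\psi_\Om\circ T$ is a positive minimizer. By (A1) it equals $\psi_\Om$.
\end{proof}

\begin{remark}\label{rem-shell}
Without convexity, no lower bound on the inradius implies (A1). The shell $\Om_R=\{R<|x|<3R\}$ contains a ball of radius $R$. Let $u_R\ge0$ be a minimizer in $\Om_R$. By Lemma~\ref{lem-cutoff}, (P1) and (P2), there are points $a_R$ with $\|u_R-Q(\cdot-a_R)\|_2\to0$ as $R\to\infty$. Since $u_R=0$ on $B_R$, we have $|a_R|\to\infty$. So $u_R(x)$ and $u_R(-x)$ are distinct nonnegative minimizers for large $R$.
\end{remark}

\begin{remark}\label{rem-kappa}
The best constant in (A2) tends to zero as the inradius grows. Suppose that $B_{2R}\subset\Om$, and let $|e|=1$. The functions $Q_R(\cdot\pm Re)$ have disjoint supports, and by \eqref{upper} their energies exceed $e(\Om)$ by at most $\omega(R)$. One of them is at distance at least $\|\nabla Q_R\|_2/\sqrt2$ from the orbit $\{e^{i\theta}\psi_\Om\}$ in the Dirichlet norm. Hence $\kappa\le2\omega(R)/\|\nabla Q_R\|_2^2$.
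\end{remark}

\end{document}
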